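# Non-isomorphic subgraphs at every regular cardinal, and an almost smooth graph in ZFC

Claude

*Autonomous unpublished manuscript*

**Abstract.** A graph of size $\kappa$ is *non-trivial* if it has no clique or independent set of size $\kappa$. Shelah and Soukup proved it consistent with GCH that every non-trivial graph of size $\omega_1$ has $2^{\omega_1}$ pairwise non-isomorphic uncountable induced subgraphs. We obtain the corresponding statement for all regular uncountable cardinals simultaneously, together with GCH and $\diamondsuit$, and without large cardinals. We also remove all cardinal arithmetic from the Shelah–Soukup theorem and weaken its hypothesis on trees. Finally, we answer the question left open in their paper: in ZFC there is a non-trivial graph on $\omega_1$ that is isomorphic to each of its co-countable induced subgraphs.

## 1. Introduction

For an infinite graph $G$, let $I(G)$ be the number of isomorphism types of induced subgraphs of size $|G|$. Call $G$ *almost smooth* if $G-C\cong G$ for every set $C$ of fewer than $|G|$ vertices. Consider the statement

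$$M(\kappa):\qquad I(G)=2^\kappa\ \text{ for every non-trivial graph $G$ of size }\kappa .$$

### Previous results

Kierstead and Nyikos [KN] proved that $I(G)$ is infinite for non-trivial $G$. They asked how large it must be (their Problem 2), and whether a non-trivial graph can be almost smooth (Problem 3). The best answers I know of concern $\omega_1$.

* Hajnal, Nagy and Soukup ([HNS], as summarized in [SS, §1]) proved that $I(G)\ge 2^\omega$ for every non-trivial graph on $\omega_1$. They also showed that $\diamondsuit^+$ gives such a graph with $I(G)=\omega_1$. Thus $M(\omega_1)$ holds if $2^\omega=2^{\omega_1}$ and fails in $L$. They constructed non-trivial almost smooth graphs on $\omega_1$ in several models of ZFC.
* Shelah and Soukup [SS, Theorem 2.1] proved $M(\omega_1)$ assuming that GCH holds and every Aronszajn tree is special. They also proved the independence of the existence of a non-trivial *quasi-smooth* graph on $\omega_1$, that is, one isomorphic to a side of each partition of its vertices into two sets. They left open whether ZFC proves the existence of a non-trivial almost smooth graph on $\omega_1$.

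Soukup [So] later obtained independence results for a different notion of smoothness. I know of no earlier consistency proof for $M(\kappa)$ with $\kappa>\omega_1$, apart from the vacuous case of weakly compact $\kappa$.

### New results

Let $\mathrm{Add}(\kappa,\lambda)$ be the forcing that adds $\lambda$ Cohen subsets of $\kappa$ using conditions of size less than $\kappa$.

**Theorem A.** *Suppose $\omega<\kappa=\kappa^{<\kappa}$ and $\kappa<\lambda=\lambda^\kappa$. Then $\mathrm{Add}(\kappa,\lambda)$ forces $M(\kappa)$.*

**Corollary B.** *Every model of GCH has a cofinality-preserving class forcing extension in which GCH holds, and $M(\kappa)$ and $\diamondsuit_\kappa$ hold for every regular uncountable $\kappa$.*

This includes successors of singular cardinals and inaccessible cardinals. It is also new at $\omega_1$, since the hypothesis of [SS] contradicts $\diamondsuit$. In particular, $\diamondsuit^+$ cannot be weakened to $\diamondsuit$ in the theorem of [HNS].

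Regularity cannot be dropped from Corollary B. The disjoint union of cliques of sizes $\aleph_n$, $n<\omega$, is a non-trivial graph $G$ of size $\aleph_\omega$ with $I(G)\le2^{\aleph_0}$.

A *$\kappa$-Aronszajn tree* is a tree of height $\kappa$ with levels of size less than $\kappa$ and no cofinal branch. An antichain is *stationary* if it meets stationarily many levels. Every special $\omega_1$-Aronszajn tree has a stationary antichain. So the next result strengthens [SS, Theorem 2.1] by dropping GCH and weakening the assumption on trees.

**Theorem C.** *Let $\kappa$ be regular and uncountable, with either $\kappa=\omega_1$ or $\kappa^{<\kappa}<2^\kappa$. If every $\kappa$-Aronszajn tree has a stationary antichain, then $M(\kappa)$ holds.*

The last theorem answers the open question of [SS].

**Theorem D.** *If $\mu$ is infinite and $\mu^{<\mu}=\mu$, there is a non-trivial almost smooth graph of size $\mu^+$. In particular, ZFC proves that there is one of size $\omega_1$.*

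Sections 2 and 3 identify two configurations, each of which yields $2^\kappa$ non-isomorphic subgraphs. Section 4 shows that, in the main case, one of them must occur if a Cohen-generic induced subgraph is isomorphic to a ground-model graph. Section 5 deduces Theorem A and Corollary B. Section 6, which proves Theorem D, is independent of the other proofs.

The partition tree and the stationary-set invariant in Section 3 are variants of those in [SS]. Section 4 adapts Silver's tree-of-conditions argument and Bernstein's two-colouring argument. For standard facts on forcing and stationary sets, see [J] and [Cu].

## 2. Thin graphs

Throughout, $\kappa$ is regular and uncountable. A set is *small* if it has size less than $\kappa$, and *large* if it has size $\kappa$. A set of vertices is *homogeneous* if it is a clique or is independent. We write $G(x,y)=1$ if $x,y$ are adjacent and $G(x,y)=0$ otherwise. The subgraph induced on $A$ is $G[A]$.

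The *type* of $x$ over a vertex set $A$ is the function $\mathrm{tp}_G(x/A):A\to2$ given by $a\mapsto G(x,a)$. We say that $x$ *realizes* this function. A graph of size $\kappa$ is *thin* if the set of types realized over each small set is small. Thinness and non-triviality pass to large induced subgraphs.

If $G$ has vertex set $\kappa$ and $\delta<\kappa$, put
$$T_\delta(G)=\{t\in{}^\delta2: t\text{ is realized by $\kappa$ many vertices}\}.$$
Restriction maps $T_\delta(G)$ into $T_\gamma(G)$ for $\gamma<\delta$. If $G$ is thin, each $T_\delta(G)$ is small and non-empty.

For $\kappa=\omega_1$ the following lemma is due to [HNS]; see [SS, Lemma 2.2].

**Lemma 2.1.** *Suppose $\kappa=\omega_1$ or $\kappa^{<\kappa}<2^\kappa$. If $G$ is non-trivial, of size $\kappa$, and not thin, then $I(G)=2^\kappa$.*

*Proof.* Choose a small set $A$ and a large set $Y$, disjoint from $A$, whose members have distinct types over $A$. If $Z\subseteq Y$ and $h:G[A\cup Z]\to K$ is an isomorphism, then
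$$Z=\{y\in Y:\exists v\in K\setminus h[A]\ \ \forall a\in A\ \ K(v,h(a))=G(y,a)\}.$$
So $Z$ is determined by $K$ and $h|A$. Each isomorphism type therefore arises from at most $\kappa^{<\kappa}$ of the $2^\kappa$ large sets $Z\subseteq Y$, and $2^\kappa\le I(G)\cdot\kappa^{<\kappa}$.

This suffices if $\kappa^{<\kappa}<2^\kappa$. For $\kappa=\omega_1$, use also the bound $I(G)\ge2^\omega=\kappa^{<\kappa}$ from [HNS]. ∎

For $i<\kappa$, let $L_i$ be the graph on the ordinal $\omega\cdot(i+1)$ in which $\xi<\eta$ are adjacent exactly when $\xi$ is odd. Limit ordinals count as even.

In the final segment of $L_i$ starting at $\xi$, the vertex $\xi$ is the only one that is isolated or adjacent to all the others. By induction, an isomorphism $L_i\to L_j$ must be the identity. Thus the $L_i$ are small, infinite and pairwise non-isomorphic.

**Lemma 2.2.** *A thin non-trivial graph of size $\kappa$ contains an induced copy of every $L_i$.*

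*Proof.* Let $G$ be such a graph on $\kappa$. We first show that for each $\delta<\kappa$ there is $\delta'\in(\delta,\kappa)$ with the following property: whenever $x\ge\delta'$ and $\varepsilon<2$, some $y\in[\delta,\delta')$ satisfies
$$\mathrm{tp}_G(y/\delta)=\mathrm{tp}_G(x/\delta)\quad\text{and}\quad G(x,y)=\varepsilon .$$
For each realized type over $\delta$, choose a maximal clique and a maximal independent set among its realizations in $\kappa\setminus\delta$. The union of the chosen sets is small. By maximality, any $\delta'>\delta$ containing this union works.

Define a continuous sequence by $\delta_0=0$ and $\delta_{\xi+1}=(\delta_\xi)'$. Put $\gamma=\omega\cdot(i+1)$ and fix $x\ge\delta_\gamma$. For $\xi<\gamma$, choose $y_\xi\in[\delta_\xi,\delta_{\xi+1})$ that has the same type as $x$ over $\delta_\xi$ and is adjacent to $x$ exactly when $\xi$ is odd. For $\xi<\eta<\gamma$ we have $G(y_\eta,y_\xi)=G(x,y_\xi)$. So the $y_\xi$ induce a copy of $L_i$. ∎

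## 3. Two sources of many subgraphs

### Block systems

A *block system* in $G$ is a sequence $\langle A_i:i<\kappa\rangle$ of pairwise disjoint vertex sets such that $G[A_i]\cong L_i$, and $G$ is constant on $A_i\times A_j$ whenever $i\ne j$.

**Lemma 3.1.** *If a non-trivial graph $G$ of size $\kappa$ has a block system, then $I(G)=2^\kappa$.*

*Proof.* A *module* of a graph is a non-empty vertex set $N$ such that each vertex outside $N$ is adjacent to all or none of $N$. A union of modules with a common vertex is a module.

Let $Q$ be the graph on $\kappa$ in which $Q(i,j)$ is the value of $G$ on $A_i\times A_j$. It is isomorphic to an induced subgraph of $G$, so it is non-trivial. Let $N(i)$ be the union of all small modules of $Q$ containing $i$.

We claim that $N(i)$ is small. Otherwise we can recursively choose, for $\xi<\kappa$, a vertex $v_\xi\in N(i)$ and a small module $N_\xi\supseteq\{i,v_\xi\}$ such that
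$$v_\xi\notin\{i\}\cup\bigcup_{\eta<\xi}N_\eta .$$
Then $Q(v_\xi,v_\eta)=Q(v_\xi,i)$ for $\eta<\xi$. The right-hand side is constant on a large set of indices $\xi$. This gives a large homogeneous set, a contradiction.

So $N(i)$ is the largest small module containing $i$, and the distinct sets $N(i)$ partition $\kappa$. Let $D$ contain exactly one point from each of them. Then $D$ is large.

Every small module $N$ of $Q[D]$ is a singleton. Indeed, $Q$ is constant between any two disjoint modules, so $\bigcup_{i\in N}N(i)$ is a small module of $Q$. It must therefore be a single $N(i)$.

Given $S\subseteq D$, let $B_i=A_i$ for $i\in S$, and let $B_i$ be a one-element subset of $A_i$ for $i\in D\setminus S$. Put $G_S=G[\bigcup_{i\in D}B_i]$. Each $B_i$ is a small module of $G_S$. If $N$ is any small module of $G_S$, then $\{i\in D:N\cap B_i\neq\emptyset\}$ is a small module of $Q[D]$, hence a singleton.

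Thus the $B_i$ are exactly the maximal small modules of $G_S$. It follows that
$$S=\{i<\kappa:\text{some maximal small module of $G_S$ induces a copy of }L_i\}.$$
So the $2^\kappa$ graphs $G_S$ are pairwise non-isomorphic. ∎

### Partition trees

Let $H$ be a thin graph on $\kappa$. A *filtration* of $H$ is a continuous, strictly increasing sequence $\langle\delta_i:i<\kappa\rangle$ in $\kappa$ such that every member of $T_{\delta_i}(H)$ has at least two realizations in $[\delta_i,\delta_{i+1})$. Filtrations exist by thinness.

Given a filtration, define equivalence relations $\approx_i$ on $T_{\delta_i}(H)$, and sets $Z_i(u)$ for $u\in T_{\delta_i}(H)$, by recursion on $i$:

* $u\approx_i v$ if, for every $j<i$, we have $u|\delta_j\approx_jv|\delta_j$ and $u,v$ agree on $Z_j(u|\delta_j)$;
* $Z_i(u)$ is the set of $x\in[\delta_i,\delta_{i+1})$ that realize some $v\in T_{\delta_i}(H)$ with $v\approx_iu$.

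The set $Z_i(u)$ is non-empty and depends only on the class $[u]$. The relation $\approx_i$ depends only on $H$ and $\langle\delta_j:j\le i\rangle$.

The *partition tree* of the filtration has the $\approx_i$-classes as its $i$-th level. The predecessors of a node $[u]$ on level $i$ are the nodes $[u|\delta_j]$ for $j<i$.

**Lemma 3.2.** *Let $H$ be a thin graph on $\kappa$ with a filtration.*

1. *If $H$ is non-trivial, the partition tree is $\kappa$-Aronszajn.*
2. *If the partition tree has a stationary antichain, then $I(H)=2^\kappa$.*

*Proof.* (1) The levels are small and non-empty. Suppose $\langle[t_i]:i<\kappa\rangle$ is a cofinal branch, and choose $x_i\in Z_i(t_i)$. For $j<i$ we have $\mathrm{tp}_H(x_i/\delta_{j+1})\approx_{j+1}t_{j+1}$ and $x_j\in Z_j(t_{j+1}|\delta_j)$. Hence $H(x_i,x_j)=t_{j+1}(x_j)$, which depends only on $j$. So some large set of the $x_j$ is homogeneous, a contradiction.

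(2) Let $\{[u_i]:i\in S\}$ be an antichain, where $S$ is stationary and $[u_i]$ is on level $i$. Put
$$U_j=\{u\in T_{\delta_j}(H):[u]<[u_i]\text{ for some }i\in S\},\qquad W=\bigcup_{j<\kappa}\ \bigcup_{u\in U_j}Z_j(u).$$
Every $U_j$ is non-empty, so $W$ is large. For $i\in S$, choose $z_i\in[\delta_i,\delta_{i+1})$ realizing $u_i$. For $E\subseteq S$, put $W_E=W\cup\{z_i:i\in E\}$.

For a large set $Y\subseteq\kappa$, let $\Gamma(Y)$ be the set of $i<\kappa$ such that some type over $Y\cap\delta_i$ has exactly one realization in $Y\setminus\delta_i$. An isomorphism $H[Y]\to H[Y']$ maps $Y\cap\delta_i$ onto $Y'\cap\delta_i$ for a club of indices $i$. In that case $\Gamma(Y)\triangle\Gamma(Y')$ is non-stationary.

We show that $\Gamma(W_E)=E$. Fix $i<\kappa$ and $x\in W_E\setminus\delta_i$, with $x\ne z_i$ if $i\in E$. By the definitions, $u=\mathrm{tp}_H(x/\delta_i)$ belongs to $U_i$. So $u$ has at least two realizations in $W\cap[\delta_i,\delta_{i+1})$. This proves $\Gamma(W_E)\subseteq E$.

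Now let $i\in E$, and suppose that such an $x$ has the same type as $z_i$ over $W_E\cap\delta_i$. For all $j<i$ we have $Z_j(u_i|\delta_j)\subseteq W\cap\delta_i$. Induction on $j\le i$ therefore gives $u_i|\delta_j\approx_j u|\delta_j$. Thus $[u_i]=[u]$. Since $u\in U_i$, this node is strictly below a member of the antichain, a contradiction. So $z_i$ witnesses $i\in\Gamma(W_E)$.

By Solovay's theorem, $S$ splits into $\kappa$ disjoint stationary sets. Their unions give $2^\kappa$ sets $E$ with pairwise stationary symmetric differences. The corresponding graphs $H[W_E]$ are pairwise non-isomorphic. ∎

**Proof of Theorem C.** Let $G$ be a non-trivial graph on $\kappa$. If it is not thin, apply Lemma 2.1. If it is thin, choose a filtration and apply both parts of Lemma 3.2. ∎

## 4. Generic induced subgraphs

Let $\mathbb P={}^{<\kappa}2$, ordered by reverse inclusion. It is $\kappa$-closed: the union of a decreasing sequence of fewer than $\kappa$ conditions is a condition. Let $\dot X$ name the set on which the generic function equals $1$. For $p\in\mathbb P$, put $X_p=p^{-1}\{1\}$.

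**Proposition 4.1.** *Let $G,H$ be thin non-trivial graphs on $\kappa$. Suppose some condition forces $H\cong G[\dot X]$. Then, in the ground model, either $G$ has a block system, or $H$ has a filtration whose partition tree has a stationary antichain.*

The proof occupies this section. Assume that $G$ has no block system. Fix a condition forcing that $\dot f:H\to G[\dot X]$ is an isomorphism. All conditions considered below extend this one. Put
$$R_p(a)=\{b<\kappa:\exists q\le p\ \ q\Vdash\dot f(a)=b\}.$$
Note that $q\le p$ implies $R_q(a)\subseteq R_p(a)$.

Call $p$ a *$\delta$-condition* if $\operatorname{dom}p=\delta$ and there is a bijection $f_p:\delta\to X_p$ such that $p\Vdash\dot f|\delta=f_p$. The union of a decreasing sequence of $\delta_j$-conditions, of length less than $\kappa$, is a $(\sup_j\delta_j)$-condition. We need three further facts.

**(F1)** *Given a small set of conditions, there are arbitrarily large $\delta<\kappa$ such that each of them extends to a $\delta$-condition.*

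Pad the conditions with zeros to a common domain $\beta_0$, as large as desired. Suppose the current conditions have domain $\beta_n$. Extend each current condition $p$ to decide $\dot f$ on $\beta_n$ and $\dot f^{-1}$ on $X_p$. Choose $\beta_{n+1}>\beta_n$ above all the resulting domains and decided values, and pad with zeros to $\beta_{n+1}$. After $\omega$ rounds, take unions.

**(F2)** *Let $p$ be a $\delta$-condition.*

* *If $x\ge\delta$, then $R_p(x)$ is a large subset of $\kappa\setminus\delta$.*
* *If $y\geq\delta$, there is an $x$ with $y\in R_p(x)$. Every such $x$ satisfies $x\ge\delta$ and*
$$\mathrm{tp}_H(x/\delta)=\mathrm{tp}_G(y/\delta)\circ f_p.$$

For the first assertion, pad $p$ with zeros to any $\beta\ge\delta$. The result forces $\dot X\cap\beta=\dot f[\delta]$, and hence $\dot f(x)\ge\beta$. For the second, extend $p$ to put $y$ into $\dot X$ and decide its preimage. The stated properties hold because $f_p[\delta]\subseteq\delta$ and $\dot f$ is forced to be an isomorphism.

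For a $\delta$-condition $p$ and $t\in T_\delta(G)$, write $p^*t=t\circ f_p$.

**(F3)** *We have $p^*t\in T_\delta(H)$. If $q\le p$ is an $\eta$-condition and $t'\in T_\eta(G)$ extends $t$, then $q^*t'$ extends $p^*t$.*

The second assertion holds because $f_q$ extends $f_p$. For the first, extend $p$ to an $\eta$-condition $q$ with $\eta$ arbitrarily large. Choose $y\ge\eta$ realizing $t$, and $x$ with $y\in R_q(x)$. By (F2), $x\ge\eta$ and $x$ realizes $p^*t$.

The first claim is where the absence of a block system is used.

**Claim 1.** *Let $p$ be a $\delta$-condition and $t\in T_\delta(G)$. There is $d\in(\delta,\kappa)$ such that, for every $y\ge d$ realizing $t$ in $G$, there are*

* *a vertex $a\in[\delta,d)$ realizing $p^*t$ in $H$, and*
* *vertices $b_0,b_1\in R_p(a)\cap d$ with $G(y,b_0)=0$ and $G(y,b_1)=1$.*

Any larger $d<\kappa$ then works as well.

*Proof.* Suppose not. Let $Y=\{x\ge\delta:\mathrm{tp}_H(x/\delta)=p^*t\}$. For every $d\in(\delta,\kappa)$ there is then $y_d\ge d$ realizing $t$ such that $G(y_d,\cdot)$ is constant on $R_p(a)\cap d$ for each $a\in Y\cap d$.

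We recursively construct a block system $\langle A_i:i<\kappa\rangle$ in $G$, together with vertices $x_i\in Y$ such that $A_i\subseteq R_p(x_i)$.

At stage $i$, the set $B=\bigcup_{j<i}A_j$ is small. By (F2) it is disjoint from $\delta$. By (F1), there is a $d$-condition $q\le p$ with $B\subseteq X_q$, where $d>\delta$ and $d>x_j$ for all $j<i$. Since $A_j\subseteq R_p(x_j)\cap d$, the function $G(y_d,\cdot)$ is constant on each $A_j$ with $j<i$.

Choose $x_i$ with $y_d\in R_q(x_i)$. By (F2) for $p$, we have $x_i\in Y$. By (F2) for $q$, we have $x_i\ge d$, so $R_q(x_i)$ is a large subset of $\kappa\setminus d$. For all $c\in R_q(x_i)$ and $b\in B$,
$$G(c,b)=H\bigl(x_i,f_q^{-1}(b)\bigr)=G(y_d,b).$$
Thus $G$ is constant on $R_q(x_i)\times A_j$ for each $j<i$. Apply Lemma 2.2 to $G[R_q(x_i)]$ to choose $A_i\subseteq R_q(x_i)$ inducing a copy of $L_i$.

This constructs a block system, contrary to our assumption. ∎

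Let $\theta\le\kappa$ be the least cardinal with $2^\theta\ge\kappa$.

**Claim 2.** *Let $\mathcal Q$ be a small set of $\delta$-conditions. There is a continuous, strictly increasing sequence of ordinals $\eta_\xi<\kappa$, indexed by the $\xi<\kappa$ with $\xi\le\theta$, such that $\eta_0=\delta$ and the following holds for each index $\xi$.*

*For every $p\in\mathcal Q$ and $t\in T_{\eta_\xi}(G)$, there are $\eta_\xi$-conditions $q(p,t,s)\le p$ for $s\in{}^\xi2$. Whenever $s\ne s'$, the types*
$$q(p,t,s)^*t\quad\text{and}\quad q(p,t,s')^*t$$
*differ at a vertex $a\in[\delta,\eta_\xi)$ that realizes $p^*(t|\delta)$ in $H$.*

*Proof.* We proceed by recursion on $\xi$, ensuring that
$$q(p,t,s)\le q(p,t|\eta_\zeta,s|\zeta)\qquad(\zeta<\xi).$$
Start with $q(p,t,\emptyset)=p$. At limits, take suprema of ordinals and unions of conditions.

Suppose stage $\xi<\theta$ is complete. The set of triples $(p,t,s)$ at this stage is small, because $G$ is thin and $2^{|\xi|}<\kappa$. Choose one $d>\eta_\xi$ that works in Claim 1 for all the pairs $(q(p,t,s),t)$.

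For each of these conditions $q$, and all $a,b<d$ with $b\in R_q(a)$, choose an extension of $q$ forcing $\dot f(a)=b$. By (F1), we may take all these extensions to be $\eta_{\xi+1}$-conditions for a single $\eta_{\xi+1}>d$.

Now let $p\in\mathcal Q$, $t'\in T_{\eta_{\xi+1}}(G)$ and $s\in{}^\xi2$. Put $t=t'|\eta_\xi$ and $q=q(p,t,s)$. Apply Claim 1 to some $y\ge\eta_{\xi+1}$ realizing $t'$. This gives $a\in[\eta_\xi,d)$ realizing $q^*t$, and $b_0,b_1\in R_q(a)\cap d$ with $t'(b_\varepsilon)=\varepsilon$.

Let $q(p,t',s^\frown\varepsilon)$ be the chosen extension of $q$ forcing $\dot f(a)=b_\varepsilon$. Then
$$\bigl(q(p,t',s^\frown\varepsilon)^*t'\bigr)(a)=\varepsilon\qquad(\varepsilon=0,1).$$
By (F3), $a$ realizes $p^*(t|\delta)$, and the disagreement at $a$ persists at later stages. The claim follows by considering the first coordinate at which two sequences differ. ∎

Suppose $\theta<\kappa$. Claim 2 with $\xi=\theta$ and $\mathcal Q$ a singleton gives at least $2^\theta\ge\kappa$ members of $T_{\eta_\theta}(H)$. This contradicts the thinness of $H$. So Proposition 4.1 is proved unless $\theta=\kappa$, that is, unless $\kappa$ is strongly inaccessible.

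### The inaccessible case

Assume $\theta=\kappa$. We recursively construct:

* a filtration $\langle\delta_i:i<\kappa\rangle$ of $H$;
* a two-colouring $c_i$ of level $i+1$ of its partition tree, for each $i<\kappa$;
* $\delta_i$-conditions $p(t,s)$ for $t\in T_{\delta_i}(G)$ and $s\in{}^i2$.

For all $j<i$ we require
$$p(t,s)\le p(t|\delta_j,s|j)\qquad\text{and}\qquad c_j\Bigl(\bigl[(p(t,s)^*t)|\delta_{j+1}\bigr]\Bigr)=s(j).\tag{4.1}$$

To start, use (F1) to choose $\delta_0$ and a $\delta_0$-condition, and let every $p(t,\emptyset)$ be this condition. At limits take suprema and unions. By (F3), this preserves (4.1).

Suppose stage $i$ is complete. Its conditions form a small set $\mathcal Q$. Apply Claim 2 to $\mathcal Q$ with $\delta=\delta_i$, obtaining $\langle\eta_\xi:\xi<\kappa\rangle$. Since $\kappa$ is inaccessible, the infinite cardinals $\nu<\kappa$ with $\eta_\nu=\nu$ form a club. Choose such a $\nu>\max(\delta_i,|\mathcal Q|)$, large enough that every member of $T_{\delta_i}(H)$ has two realizations in $[\delta_i,\nu)$. Put $\delta_{i+1}=\nu$. This determines level $i+1$ of the partition tree.

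For $p\in\mathcal Q$ and $t\in T_\nu(G)$, consider the following set of nodes on that level:
$$F(p,t)=\bigl\{[q(p,t,r)^*t]:r\in{}^\nu2\bigr\}.$$
The displayed types all extend $u=p^*(t|\delta_i)$. By Claim 2, any two of them differ on $Z_i(u)$. They are therefore pairwise $\approx_{i+1}$-inequivalent, and $|F(p,t)|=2^\nu$.

There are at most $2^\nu$ sets $F(p,t)$. In a recursion of length at most $2^\nu$, choose two previously unchosen nodes from each set and colour them $0$ and $1$. Colour the remaining nodes arbitrarily. The resulting colouring $c_i$ takes both values on every $F(p,t)$.

For $t\in T_\nu(G)$, $s\in{}^i2$ and $\varepsilon<2$, we can now let $p(t,s^\frown\varepsilon)$ be a condition $q=q(p(t|\delta_i,s),t,r)$ with $c_i([q^*t])=\varepsilon$. This preserves (4.1) and completes the recursion.

For each $i<\kappa$ of cofinality $\omega$, let $s_i\in{}^i2$ be the characteristic function of a cofinal subset of $i$ of order type $\omega$. Choose $t_i\in T_{\delta_i}(G)$ and put $u_i=p(t_i,s_i)^*t_i$.

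If $j<i$ both have cofinality $\omega$ and $[u_j]<[u_i]$, then (4.1) gives $s_j=s_i|j$. This is impossible, since $s_j$ takes the value $1$ infinitely often and $s_i|j$ does not. Hence the nodes $[u_i]$ form a stationary antichain. Proposition 4.1 is proved. ∎

## 5. Proofs of Theorem A and Corollary B

**Proof of Theorem A.** The forcing $\mathrm{Add}(\kappa,\lambda)$ is $\kappa$-closed, has the $\kappa^+$-chain condition, and forces $\kappa^{<\kappa}=\kappa$ and $2^\kappa=\lambda$. Let $g$ be generic, and let $X_\alpha\subseteq\kappa$, for $\alpha<\lambda$, be the Cohen sets it adds. Each of them is large.

Suppose that, in $V[g]$, there is a non-trivial graph $G$ on $\kappa$ with $I(G)<\lambda$. By Lemma 2.1, $G$ is thin. By the chain condition, $G\in V[g|J]$ for some ground-model set $J\subseteq\lambda$ of size at most $\kappa$. Since $I(G)<\lambda$, there are distinct $\alpha,\beta\in\lambda\setminus J$ with
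$$G[X_\alpha]\cong G[X_\beta].$$

Put $V'=V[g|(\lambda\setminus\{\beta\})]$. Let $H\in V'$ be a copy of $G[X_\alpha]$ with vertex set $\kappa$. Both $G$ and $H$ are thin and non-trivial in $V'$, because a counterexample there would remain one in $V[g]$.

The model $V[g]$ is a $\mathbb P$-generic extension of $V'$, with generic set $X_\beta$. So Proposition 4.1 applies in $V'$. It gives either a block system in $G$, or a filtration of $H$ whose partition tree has a stationary antichain.

Either object keeps its properties in $V[g]$. The definitions of block system, filtration and partition tree are absolute between the two models, and $\kappa$-closed forcing preserves stationary subsets of $\kappa$. Also $I(G)\ge I(H)$. Lemma 3.1 or Lemma 3.2, applied in $V[g]$, now gives $I(G)=2^\kappa=\lambda$, a contradiction. ∎

**Proof of Corollary B.** Over a model of GCH, use the Easton-support iteration that forces at each regular uncountable $\kappa$ with $\mathrm{Add}(\kappa,\kappa^+)$, as computed at that stage. We use the standard facts about this iteration: it preserves ZFC, cofinalities and GCH, and the part after stage $\kappa$ adds no subsets of $\kappa$.

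Immediately after stage $\kappa$, Theorem A gives $M(\kappa)$. The principle $\diamondsuit_\kappa$ also holds there, since adding a Cohen subset of $\kappa$ forces it.

When $2^\kappa=\kappa^+$, the statement $M(\kappa)$ says that no list of $\kappa$ graphs represents all large induced subgraphs of a non-trivial graph on $\kappa$. Both this statement and $\diamondsuit_\kappa$ involve only objects coded by subsets of $\kappa$. So the rest of the iteration preserves them. ∎

## 6. An almost smooth graph

We prove Theorem D. Assume $\mu^{<\mu}=\mu$, so that $\mu$ is regular, and put $\kappa=\mu^+$. Write $A=^*B$ when $|A\triangle B|<\mu$. We use two classical theorems.

* **Special trees** (Aronszajn for $\mu=\omega$; Specker [Sp]). There is a tree of height $\kappa$, with levels of size at most $\mu$, that admits a map into $\mu$ which is injective on chains.
* **Free sets** (see Hajnal [H]). If $Z$ is large and $|\Phi(z)|<\mu$ for each $z\in Z$, there is a large $Z'\subseteq Z$ such that $x\notin\Phi(y)$ for all distinct $x,y\in Z'$.

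Choose a node on each level $\beta$ of the special tree, and read the values of the map along its predecessors. This gives injections $e_\beta:\beta\to\mu$ such that
$$|\{e_\beta|\delta:\delta\le\beta<\kappa\}|\le\mu\qquad(\delta<\kappa).\tag{6.1}$$

### Step 1: a non-trivial graph

Define a Sierpiński-type graph $K_0$ on $\kappa$ as follows. For $\alpha<\beta$, put $K_0(\alpha,\beta)=1$ exactly when $e_\alpha\le_{\rm lex}e_\beta|\alpha$.

Suppose $Z$ is large and homogeneous. For each $\delta<\kappa$, the sequence $\langle e_\beta|\delta:\beta\in Z\setminus\delta\rangle$ is lexicographically monotone. By (6.1), it is eventually constant. The eventual values cohere to give an injection $\kappa\to\mu$, which is impossible. So $K_0$ is non-trivial.

### Step 2: making adjacency patterns recur

For each $\gamma<\kappa$ of the form $\mu\cdot\xi$, choose a function
$$r_\gamma:\mu\setminus\{0\}\to\gamma+\mu$$
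such that $r_\gamma(n)<\gamma+n$ and each $a<\gamma+\mu$ is taken as a value unboundedly often. To obtain one, start with a function taking each value $\mu$ times, and replace its value at $n$ by $0$ whenever the inequality fails.

Define a graph $K$ on $\kappa$. Fix $\beta$ and use recursion on $\alpha<\beta$. Write $\alpha=\gamma+n$, where $\gamma$ is a multiple of $\mu$ and $n<\mu$, and put
$$K(\alpha,\beta)=\begin{cases}K_0(\alpha,\beta)&\text{if }n\le e_\beta(\gamma),\\ K(r_\gamma(n),\beta)&\text{if }n>e_\beta(\gamma).\end{cases}$$
This graph has three properties.

**(K1)** *$K$ is non-trivial.*

Let $Z$ be large. Shrink it so that all its members have the same remainder $n<\mu$. For $\beta\in Z$, the set
$$\Phi(\beta)=\{\gamma+n\in Z\cap\beta:\gamma\text{ is a multiple of }\mu,\ e_\beta(\gamma)<n\}$$
has size less than $\mu$, because $e_\beta$ is injective. On a large free subset of $Z$, the graphs $K$ and $K_0$ agree. So $Z$ is not homogeneous.

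**(K2)** *For each $\delta<\kappa$, the vertices $\beta\ge\delta$ realize at most $\mu$ types over $\delta$.*

Indeed, $\mathrm{tp}_K(\beta/\delta)$ is determined by $e_\beta|\delta$, so (6.1) applies.

**(K3)** *Let $\gamma$ be a multiple of $\mu$ and $\delta=\gamma+\mu$. If $a<\delta$, and $F\subseteq\kappa\setminus\delta$ has size less than $\mu$, then unboundedly many $b<\delta$ satisfy $K(b,\beta)=K(a,\beta)$ for all $\beta\in F$.*

Take $b=\gamma+n$, where $n>\sup_{\beta\in F}e_\beta(\gamma)$ and $r_\gamma(n)=a$.

### Step 3: the graph $G$

We recursively build pairwise disjoint independent sets $V_\beta$, for $\beta<\kappa$, each of size $\mu$. Their union is the vertex set of $G$. Write $V_{<\beta}=\bigcup_{\alpha<\beta}V_\alpha$, and put $\ell(v)=\beta$ for $v\in V_\beta$.

At stage $\beta$, let
$$D_\beta=\{v\in V_{<\beta}:K(\ell(v),\beta)=1\}.$$
For each $S\subseteq V_{<\beta}$ with $S=^*D_\beta$, add $\mu$ new vertices whose neighbourhood in $V_{<\beta}$ is exactly $S$. These new vertices form $V_\beta$. Since $\mu^{<\mu}=\mu$, we have $|V_\beta|=\mu$. For $v\in V_\beta$, write $S(v)$ for its neighbourhood in $V_{<\beta}$.

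The graph $G$ is non-trivial. Any large vertex set has a large subset on which $\ell$ is injective. Apply the free set theorem there to $\Phi(v)=S(v)\triangle D_{\ell(v)}$. On the resulting large set we have $G(v,w)=K(\ell(v),\ell(w))$. By (K1), that set is not homogeneous.

### Step 4: $G$ is almost smooth

Let $C$ be a set of at most $\mu$ vertices. Choose a multiple $\gamma$ of $\mu$ with $C\subseteq V_{<\gamma}$, and put $\delta=\gamma+\mu$. By (K2), we can enumerate, possibly with repetitions,
$$\{D_\beta\cap V_{<\delta}:\delta\le\beta<\kappa\}=\{E_m:m<\mu\}.$$
For each $m$, choose $\beta_m\ge\delta$ with $E_m=D_{\beta_m}\cap V_{<\delta}$.

**Extension property.** *Let $v\in V_{<\delta}$ and $n<\mu$. Let $Z\subseteq V_{<\delta}$ have size less than $\mu$, and let $h:Z\to2$. Then some $w\in V_{<\delta}\setminus(C\cup Z)$ realizes $h$ and satisfies*
$$w\in E_m\iff v\in E_m\qquad(m<n).\tag{6.2}$$

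Since $\operatorname{cf}\delta=\mu$, (K3) gives $b\in[\gamma,\delta)$, above $\ell(z)$ for all $z\in Z$, such that $K(b,\beta_m)=K(\ell(v),\beta_m)$ for all $m<n$. Any $w\in V_b$ with $S(w)=(D_b\setminus Z)\cup h^{-1}\{1\}$ is as required.

Now enumerate each of $V_{<\delta}\setminus C$ and $V_{<\delta}$ in order type $\mu$, and carry out a back-and-forth construction. At step $n$, add at most two pairs to the current partial isomorphism, so that its domain and range contain the $n$-th vertices of the respective enumerations. The current map has size less than $\mu$, so the extension property lets us do this with each new pair satisfying (6.2).

The result is an isomorphism
$$\pi_\delta:G[V_{<\delta}\setminus C]\to G[V_{<\delta}].$$
For each $m<\mu$, only pairs added at steps $n\le m$ can fail to respect membership in $E_m$. There are fewer than $\mu$ such pairs. Hence
$$\pi_\delta[E_m\setminus C]=^*E_m\qquad(m<\mu).\tag{6.3}$$

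We extend $\pi_\delta$ to an increasing sequence of isomorphisms
$$\pi_\beta:G[V_{<\beta}\setminus C]\to G[V_{<\beta}]\qquad(\delta\le\beta\le\kappa)$$
such that $\pi_\beta[V_\alpha]=V_\alpha$ whenever $\delta\le\alpha<\beta$. At limits take unions.

Suppose $\pi_\beta$ is given, with $\beta<\kappa$. The set $D_\beta$ is the union of some $E_m$ and some of the sets $V_\alpha$ with $\delta\le\alpha<\beta$. So (6.3) gives
$$\pi_\beta[D_\beta\setminus C]=^*D_\beta.\tag{6.4}$$
Let $\mathcal S=\{S\subseteq V_{<\beta}:S=^*D_\beta\}$. By (6.4), both maps
$$v\mapsto S(v)\qquad\text{and}\qquad v\mapsto\pi_\beta[S(v)\setminus C]$$
send $V_\beta$ into $\mathcal S$.

The first map takes every value in $\mathcal S$ exactly $\mu$ times, by construction. The same holds for the second. Indeed, for $S\in\mathcal S$, (6.4) shows that
$$S'=\pi_\beta^{-1}[S]\cup(D_\beta\cap C)$$
belongs to $\mathcal S$. The second map sends all $\mu$ vertices $v$ with $S(v)=S'$ to $S$, and $|V_\beta|=\mu$.

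There is therefore a permutation $\sigma$ of $V_\beta$ such that
$$S(\sigma(v))=\pi_\beta[S(v)\setminus C]\qquad(v\in V_\beta).$$
Since $V_\beta$ is independent and disjoint from $C$, the map $\pi_{\beta+1}=\pi_\beta\cup\sigma$ is an isomorphism of the required kind.

Finally, $\pi_\kappa$ is an isomorphism from $G-C$ onto $G$. This proves Theorem D. ∎
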